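# Exact adaptive synchronization of chaotic oscillators through rapidly varying channels

Claude

*Autonomous unpublished manuscript*

We present and analyze an adaptive method that synchronizes a receiver to a chaotic optoelectronic feedback loop when the coupling strength is unknown and may vary faster than the chaos itself. The coupling can be any band-limited function lying between two positive bounds, with arbitrarily large bandwidth, and the transmitter is not modified. We prove that, for sustained oscillations without noise, the isochronal synchronization error and the error in the estimated coupling both decay faster than any exponential. With noise and mismatch of size $\varepsilon$, both errors are $O(\varepsilon^\theta)$ for every $\theta<1$. No receiver achieves an exponent greater than 1.

## I. Introduction

Suitably coupled chaotic systems can be brought onto a common orbit [1], an effect that has been applied to communication [2] and sensing [3]. These applications require the receiver to compensate for the channel, whose strength generally changes with time in an unknown way. Early work addressed this difficulty by adaptive control of Chua's circuits [4], by response systems that reproduce a rescaled copy of the drive [5], and by generalized synchronization [6]. Sorrentino and Ott [3] introduced a strategy that estimates the coupling from a running average of the received signal. Ravoori *et al.* [7] realized it with two optoelectronic feedback loops. Its linear stability was later analyzed [8], and the experiment was extended to a network [9].

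The strategy of Refs. [3, 7–9] requires the coupling to change slowly compared with the chaos. Even then its tracking is only approximate, and in Ref. [7] the tracking deteriorates as the modulation frequency rises. General adaptive estimators have a related limitation. For example, the recent method of Yuan and Zhou [10], which uses measurements of the full state, is exact for parameters that drift linearly in time. Otherwise its error bound is proportional to the second derivative of the parameter.

In this paper we remove the requirement of slow variation for the oscillator of Ref. [7]. We show that exact synchronization and exact recovery of the coupling are possible at any finite bandwidth, with no initial estimate of either the state or the coupling. Our receiver fits a model to a window of past data, as in moving horizon estimation [11]. Convergence theorems for such estimators assume that the data determine the unknowns in a stable way. Here one scalar signal must determine both an infinite-dimensional state and an unknown function of time, and our main task is to prove that it does.

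## II. Model setup

The transmitter consists of a laser, a Mach-Zehnder modulator, a photoreceiver and a two-pole bandpass filter, closed in a loop with delay $\tau$. It is described by [7, 12]

$$\dot x=-(a+b)x-ay+af[x(t-\tau)],\qquad \dot y=bx,\qquad f(x)=-\beta\cos^2(x+\varphi_o). \tag{1}$$

Here $x$ is the normalized modulator voltage, $a=\omega_L$ and $b=\omega_H$ are the corner frequencies of the filter, $\beta$ is the feedback strength and $\varphi_o$ is the bias. We allow any $a,b,\beta,\tau>0$ and any $\varphi_o$, so the parameters of Ref. [7] are included. Eliminating $y$ gives

$$Lx(t+\tau)=a\frac{d}{dt}f[x(t)],\qquad L=\Big(\frac{d}{dt}+a\Big)\Big(\frac{d}{dt}+b\Big). \tag{2}$$

Since $f$ is bounded and the filter is stable, every solution eventually satisfies $|x|,|y|\le M$ for a known constant $M$.

We call a solution that is bounded for all real $t$ a *complete orbit*. Complete orbits are analytic in $t$ [13], because the sequence $(x(t+j\tau),y(t+j\tau))_{j\in\mathbb Z}$ solves an analytic ordinary differential equation in the space of bounded sequences. If $x$ is constant on a complete orbit, then $x\equiv0$, since $y$ is bounded. We also note that every nonzero solution of $Lk=0$ has $|k|\to\infty$ as $t\to-\infty$.

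Apart from noise, the receiver obtains $r(t)=\kappa(t)s(t)$, where

$$s(t)=x(t-\tau)\quad\text{(voltage link)}\qquad\text{or}\qquad s(t)=\cos^2[x(t)+\varphi_o]\quad\text{(optical link)}. \tag{3}$$

The first is the channel model of Ref. [7], and the second is the normalized optical power actually transmitted in that experiment. A rapidly varying gain does not commute with the filter, so we treat both.

We call $\kappa$ *admissible* if $0<\kappa_-\le\kappa(t)\le\kappa_+$ for all real $t$ and its spectrum lies in $[-\Omega,\Omega]$. The bounds $\kappa_\pm$ and $\Omega$ are known to the receiver but are otherwise arbitrary. Such a $\kappa$ extends to an entire function of exponential type at most $\Omega$. Any entire function $g$ of type at most $\Omega$ that is bounded on the real axis obeys [14]

$$|g(t)|\le e^{\Omega|\mathrm{Im}\,t|}\sup_{\mathbb R}|g|. \tag{4}$$

To include noise and mismatch, we define the residuals

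$$e_1=a^{-1}\dot x+(1+b/a)x+y-f[x(t-\tau)],\qquad e_2=b^{-1}\dot y-x,\qquad e_3=\kappa s-r. \tag{5}$$

We assume only that $\kappa$ is admissible, that $|x|,|y|\le M$, and that $|e_1|,|e_2|,|e_3|\le\varepsilon$. The oscillation is *sustained* if there are $m,T_o>0$ such that $|x|\ge m$ somewhere in every interval of length $T_o$. For a solution of Eq. (1), this holds unless the orbit comes arbitrarily close to the rest state $x\equiv0$.

## III. Adaptive strategy

It is useful to see first why the existing strategy cannot be exact. Let $\bar x$ denote the receiver voltage. In Ref. [7] the estimate is $\bar\kappa=N/D$, where $N$ and $D$ are running averages, with time constant $\tau_o$, of $r(t)\bar x(t-\tau)$ and $\bar x^2(t-\tau)$. Differentiation gives

$$\tau_oD\,\frac{d\bar\kappa}{dt}=\bar x(t-\tau)\,[r(t)-\bar\kappa(t)\bar x(t-\tau)]. \tag{6}$$

The right side vanishes when $\bar x=x$ and $\bar\kappa=\kappa$. Hence this state is a solution only if $\kappa$ is constant.

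We instead fit the orbit and the coupling together on the window $[t-T,t]$. A *trial* $(\bar x,\bar y,\bar\kappa)$ consists of an admissible $\bar\kappa$ and two functions $\bar x,\bar y$, bounded by $M$ and absolutely continuous on the window, with $\bar x$ extended continuously over the preceding delay interval. Its potential is

$$\psi=\operatorname*{ess\,sup}_{[t-T,\,t]}\ \max\big(|\bar e_1|,|\bar e_2|,|\bar e_3|\big), \tag{7}$$

where the $\bar e_i$ are the residuals (5) of the trial, computed with the measured $r$. The receiver selects any trial whose potential is within a tolerance $\varepsilon_o$ of the infimum, and outputs $\bar x(t)$, $\bar y(t)$ and $\bar\kappa(t)$. This rule is causal and does not use $\varepsilon$, $m$ or $T_o$.

The true orbit and coupling form a trial with $\psi\le\varepsilon$. The true and selected trials therefore satisfy, throughout the window,

$$|e_{1,2}|\le\eta,\qquad|\bar e_{1,2}|\le\eta,\qquad|\kappa s-\bar\kappa\bar s|\le\eta,\qquad\text{where }\eta=2\varepsilon+\varepsilon_o. \tag{8}$$

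The strategy would fail if a wrong orbit, multiplied by a wrong coupling, could reproduce the received signal. The following property, proved in the Appendix, excludes this for both finite and infinitesimal changes of the orbit.

**Uniqueness property.** *Let $x\not\equiv0$ be a complete orbit and put $F=f(x)$. Let $\rho$ be a meromorphic function of finite order that is real and finite on the real axis. Suppose that real continuous functions $z$ and $G$ satisfy $Lz(t+\tau)=a\dot G(t)$ on the real axis, together with*

$$z=\rho x\quad\text{(voltage link)}\qquad\text{or}\qquad G=\rho F\quad\text{(optical link)}. \tag{9}$$

*(U1) If $z$ is a complete orbit, $G=f(z)$ and $\rho>0$, then $\rho\equiv1$ and $z=x$.*

*(U2) If $G=f'(x)z$, then $\rho\equiv0$.*

A ratio of entire functions of exponential type has finite order, however large the types are. This is why the bandwidth is unrestricted.

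## IV. Results and discussion

Write $\Delta x=\bar x-x$, $\Delta y=\bar y-y$, $g=\kappa-\bar\kappa$ and $E=|\Delta x|+|\Delta y|+|g|$.

**Main result.** *For either link, $\Delta x(t)\to0$ as $\eta\to0$ and $T\to\infty$, uniformly over all transmitter orbits and admissible couplings. If the oscillation is sustained, then for every $0<\theta<1$ and every $\lambda>0$,*

$$E(t)\le C\big(\eta^\theta+e^{-\lambda T}\big). \tag{10}$$

*The constant $C$ depends only on $\theta$, $\lambda$, the loop parameters, $M$, $\kappa_\pm$, $\Omega$, $m$ and $T_o$.*

Without noise, we may take $T=t$ and $\varepsilon_o=\exp(-t^2/\tau^2)$, and $E(t)$ then decays faster than any exponential. With noise, $\varepsilon_o=\varepsilon$ and a fixed window $T=\lambda^{-1}\ln(1/\varepsilon)$ give $E=O(\varepsilon^\theta)$ at all later times. In particular, the sinusoidal couplings used as a test in Ref. [7] are covered at every modulation frequency and every depth below 100%.

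In the derivation, $C$ denotes constants that may change from line to line. We often consider sequences of pairs satisfying (8) with $\eta_n\to0$ and growing windows. The orbits are uniformly bounded and Lipschitz, and the couplings obey (4). A subsequence therefore converges, uniformly on bounded sets, to solutions of Eq. (1) and admissible couplings. We pass to subsequences without further comment.

*Convergence.* Suppose the first assertion fails, and place the end of each window at $t=0$. The limit consists of two bounded solutions on $t\le0$ with $\kappa s=\bar\kappa\bar s$ and $x(0)\ne\bar x(0)$. They continue to complete orbits, and the equality persists by analyticity. At least one orbit is nonzero, so we may exchange them if necessary to have $x\not\equiv0$. Now (U1) applies with $\rho=\kappa/\bar\kappa$, advanced by $\tau$ for the voltage link. It gives $\bar x=x$, a contradiction.

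*Error inside the window.* From now on the oscillation is sustained, so every limiting transmitter orbit is nonconstant. Let $d(t')$ be the distance from $t'$ to the nearer end of the window. We claim that, for every $\lambda>0$,

$$E(t')\le C\big(\eta+e^{-\lambda d(t')}\big). \tag{11}$$

We first show that the coupling error controls the state error. Take a sequence whose windows exhaust the real line, and nonzero numbers $h_n\to0$ with $\eta_n=O(h_n)$. Then

$$g_n=O(h_n)\text{ on bounded intervals}\ \Longrightarrow\ \Delta x_n,\Delta y_n=O(h_n)\text{ on bounded intervals}. \tag{12}$$

Indeed, (8) gives

$$\bar\kappa\,(\bar s-s)=gs+O(\eta). \tag{13}$$

For either link it follows that $f(\bar x_n)-f(x_n)=O(h_n)$. Thus $(\Delta x_n,\Delta y_n)$ obeys the linear filter equations with forcing $O(h_n)$, and it suffices to bound $H_n=|\Delta x_n(0)|+|\Delta y_n(0)|$. If $H_n/|h_n|\to\infty$, then $\Delta x_n/H_n$ tends to a nonzero solution of $Lk=0$. Since $k$ is unbounded and $|\Delta x_n|\le2M$, we must have $H_n\to0$. Dividing $f(\bar x_n)-f(x_n)$ by $H_n$ now gives $f'(x)k\equiv0$. This is impossible for nonconstant analytic $x$, and (12) follows.

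Next we prove the bound (11) for $g$. If it fails, there is a sequence with $t'=0$ and

$$|g_n(0)|>n\big(\eta_n+e^{-\lambda d_n}\big).$$

As $|g_n|\le\kappa_+$, we have $\eta_n\to0$ and $d_n\to\infty$. A band-limited function can oscillate far above its band limit in a region where it is small, so $g_n/g_n(0)$ need not converge. To find a better point at which to normalize, we introduce the weight

$$W_n(t)=\left[\frac{\sin(6t/d_n)}{6t/d_n}\right]^{\lceil\lambda d_n\rceil}. \tag{14}$$

For real $|t|\ge d_n/2$ and large $n$, we have $|g_nW_n|\le\kappa_+3^{-\lambda d_n}<|g_n(0)|$. Hence $|g_nW_n|$ attains its maximum over the real axis at some $t_n$ with $|t_n|<d_n/2$. Put $h_n=g_n(t_n)$. Then $|h_n|\ge|g_n(0)|$, so $\eta_n/h_n\to0$.

For large $n$, the type of $g_nW_n$ is at most $\Omega+7\lambda$. Also $|6t_n/d_n|<3$, and $\ln(\sin\zeta/\zeta)$ has bounded derivative on the disc $|\zeta|\le3.1$. Applying (4) to $g_nW_n$, we obtain for complex $|t|\le d_n/60$

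$$\left|\frac{g_n(t_n+t)}{h_n}\right|\le e^{(\Omega+7\lambda)|t|}\left|\frac{W_n(t_n)}{W_n(t_n+t)}\right|\le e^{C|t|}. \tag{15}$$

We move the time origin to $t_n$. The windows still exhaust the line, and by Montel's theorem $g_n/h_n$ tends to an entire function $\gamma$ of exponential type with $\gamma(0)=1$.

If $h_n$ has a nonzero limit, the limiting orbits satisfy $\kappa s=\bar\kappa\bar s$ with $\kappa\not\equiv\bar\kappa$. This contradicts (U1).

If $h_n\to0$, then (12) and (8) show that $\Delta x_n/h_n$ and its derivative are bounded on bounded intervals. Let $z$ be the limit of $\Delta x_n/h_n$. Subtracting the equations of the two trials and dividing by $h_n$ gives $Lz(t+\tau)=a\dot G(t)$ with $G=f'(x)z$, the residuals being $o(h_n)$. Dividing (13) by $h_n$ gives (9) with $\rho=\gamma/\bar\kappa$, again advanced by $\tau$ for the voltage link. Since $\gamma\not\equiv0$, this contradicts (U2).

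Thus (11) holds for $g$. If it failed for $\Delta x$ or $\Delta y$, we would contradict (12) with $h_n=\eta_n+e^{-\lambda d_n}$. This proves (11).

*Error at the present time.* Define $\ell\le T/2$ by $e^{-\lambda\ell}=\eta_*=\max(\eta,e^{-\lambda T/2})$. Since $E$ is bounded, we may assume that $\eta_*$ is small. By (11), $E\le C\eta_*$ on $[t-\ell-\tau,t-\ell]$. Gronwall's inequality, with $\Lambda=a+2b+a\beta$, then gives

$$|\Delta x|+|\Delta y|\le C\eta_*e^{\Lambda\ell}=C\eta_*^{\,1-\Lambda/\lambda}\qquad\text{on }[t-\ell-\tau,t]. \tag{16}$$

By (13), the same bound holds for $|gs|$ on $[t-\ell,t]$.

For small $\eta$ there are fixed $T_1,c>0$ such that every interval of length $T_1$ in the window contains a subinterval of length $c$ on which $|s|\ge c$. Otherwise, since $s$ is uniformly Lipschitz, some limiting orbit would have $s\equiv0$ and would be constant. So $|g|\le C\eta_*^{1-\Lambda/\lambda}$ on a segment of length $c$ within distance $T_1$ of $t$. We apply the two-constants theorem [15] in the disc of radius $R$ about $t$, slit along this segment:

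$$|g(t)|\le\big(C\eta_*^{\,1-\Lambda/\lambda}\big)^{\mu}\big(\kappa_+e^{\Omega R}\big)^{1-\mu}. \tag{17}$$

Here $\mu$ is the harmonic measure of the slit seen from $t$, which tends to 1 uniformly as $R\to\infty$. Taking $\lambda$ and $R$ large gives $E(t)\le C\eta_*^\theta\le C(\eta^\theta+e^{-\theta\lambda T/2})$. Since $\lambda$ can be arbitrarily large, (10) follows.

*Limit set by noise.* Let $x$ be a sustained solution of Eq. (1), and let $c>0$ be small. With the same coupling, the orbits $x(t)$ and $x(t+c\varepsilon)$ produce signals that differ by less than $\varepsilon$, so one received signal is consistent with both. Because $\dot y=bx$ and $|y|\le M$, the value of $|x|$ cannot remain above $m/2$ for longer than $4M/(bm)$. Thus $x$ repeatedly changes by $m/2$ within a bounded time, and for small $\varepsilon$ the two orbits differ by a fixed multiple of $\varepsilon$ at arbitrarily late times. No receiver can therefore satisfy (10) with $\theta>1$.

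*Cost of the minimization.* The potential (7) is not convex, but a global search is needed only to acquire synchrony. Continue the selected trial beyond $t$ by Eq. (1). We use (11) on the middle half of the window, then Gronwall's inequality, and then the two-constants theorem with $R$ a large fixed multiple of $T$. For large $T$ this gives

$$E\le C\big(\eta+e^{-\lambda T/4}\big)^{3/4}e^{\Lambda'T}\qquad\text{on }[t-3T/4,\ t+T/2], \tag{18}$$

with $\Lambda'$ independent of $\lambda$.

Suppose that $\varepsilon,\varepsilon_o\le\delta^2$, and that a reference orbit and coupling are accurate to within $\delta$ on a window of length $T=\ln(1/\delta)/(4\Lambda')$ and the preceding delay. We restrict the trials to lie within $\delta$ of the reference and linearize the residuals about it. The problem becomes convex, and $\psi$ changes by $O(\delta^2)$, so (8) holds with $\eta=O(\delta^2)$. With $\lambda=32\Lambda'$, Eq. (18) gives $E\le C\delta^{5/4}\le\delta^{6/5}$ for small $\delta$. The result is a reference of accuracy $\max(\delta^{6/5},\sqrt\varepsilon)$ for the next window, which ends at $t+T/2$ and has length at most $6T/5$. Convex problems alone therefore maintain synchrony, and for $\varepsilon=0$ they give exponential convergence.

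Our constants come from compactness arguments and are not explicit. We expect them to grow with $\Omega$, and the initial search may be expensive. The receiver also needs far more computation than the two running averages of Ref. [7]. We have not tested it experimentally or numerically, and we make no claim about its performance at the noise level of that experiment.

In summary, adaptive synchronization of the optoelectronic oscillator does not require a separation of time scales between the channel and the chaos. The received signal determines both the chaotic orbit and a positive band-limited coupling of any bandwidth. A causal receiver recovers both, with vanishing error in the absence of noise and with a nearly optimal noise exponent otherwise.

## Appendix: Proof of the uniqueness property

We show that a nonconstant $\rho$ would reduce the delay equation to a finite system of ordinary differential equations with a large family of solutions free of singularities. We then show that no such family exists. The reduction uses the method of differentials of Ax [16] and Rosenlicht [17], and the rescaling in part 5 is in the spirit of Zalcman's lemma [18].

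For any function $h$ we write $h_j(t)=h(t+j\tau)$, so that

$$Lx_{j+1}=a\dot F_j,\qquad Lz_{j+1}=a\dot G_j. \tag{A1}$$

By (9) and (A1), $z$ is analytic on the real axis. Put $u=e^{2i(x+\varphi_o)}$ and, in case (U1), $w=e^{2i(z+\varphi_o)}$. Then

$$F=-\frac\beta2-\frac\beta4\big(u+u^{-1}\big),\qquad f'(x)=-\frac{i\beta}2\big(u-u^{-1}\big),\qquad f''(x)=\beta\big(u+u^{-1}\big). \tag{A2}$$

### 1. Constant $\rho$

We first show that $z=\rho x$ for the optical link as well. By (A1), $k=z-\rho x$ solves $Lk=0$. In case (U1), $k$ is bounded and hence zero. In case (U2), $f'(x)z=\rho F$ is bounded, so $k\not\equiv0$ would force $f'(x)\to0$ as $t\to-\infty$. But $x$ is the bounded solution of $Lx=af'(x_{-1})\dot x_{-1}$, and therefore

$$\sup_{t\le t_1}|\dot x|\le C\sup_{t\le t_1}|f'(x)|\,\sup_{t\le t_1}|\dot x|.$$

This would make $x$ constant on a half-line, which is excluded.

Thus $z=\rho x$, and (A1) gives $\dot G=\rho\dot F$. In case (U1) this means $f'(\rho X)\equiv f'(X)$, so $\rho=1$. In case (U2) it means $\rho Xf''(X)\equiv0$, so $\rho=0$. In the remaining parts we assume that $\rho$ is nonconstant and derive a contradiction.

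### 2. Transcendence of the orbit

Let $K$ be the field of meromorphic functions of finite order on $\mathbb C$. Let $\mathbb F$ be the field of functions meromorphic near the real axis, and let $K^a$ consist of its elements that are algebraic over $K$. All three fields are closed under differentiation and real shifts. We claim that $\dot x\notin K^a$. It then follows that none of $x$, $u$, $F$ and $f'(x)$ lies in $K^a$.

Suppose that $\dot x\in K^a$. Differentiating (A1) shows that

$$\ddot F=-\tfrac\beta4\big[(2i\ddot x-4\dot x^2)u-(2i\ddot x+4\dot x^2)u^{-1}\big]$$

lies in $K^a$. The two coefficients cannot both vanish identically, so $u\in K^a$. Since $ab\ne0$, Eq. (A1) now gives $x\in K^a$.

All the $x_j$ and $u_j$ can then be continued along any path avoiding a countable set, with Puiseux expansions at the exceptional points. No $x_j$ has a negative exponent, because $u_j$ would then have an essential singularity. Suppose that $x_{j+1}$ is branched, with smallest noninteger exponent $\nu$. Then $Lx_{j+1}$ contains the exponent $\nu-2$, so by (A1) $x_j$ has a noninteger exponent at most $\nu-1$. Repeating this step produces a negative exponent. Hence there is no branching, and $x$ and $u$ are entire.

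An entire function algebraic over $K$ has finite order, since a root of a monic polynomial is bounded by one plus the largest modulus of the coefficients. Hadamard's theorem [14], applied to the zero-free function $u$, shows that $x$ is a polynomial. As $x$ is bounded on the real axis, it is constant, a contradiction.

### 3. Reduction to finitely many delays

We claim that

$$\sum_{j=0}^pk_jx_j=k\qquad\text{for some }k_j\in K,\ k\in K^a,\ k_0k_p\ne0. \tag{A3}$$

(Here the subscript on $k_j$ is only a label.) Suppose that no such relation exists.

We use the $\mathbb F$-vector space of Kähler differentials of $\mathbb F$ over $K$, in which $dh=0$ exactly when $h\in K^a$. The time derivative acts on it by $\nabla(g\,dh)=\dot g\,dh+g\,d\dot h$ [16, 17], and $L$ acts through $\nabla$. We call an element *stationary* if $\nabla$ annihilates it. Three facts are needed.

(i) In this space, or in its quotient by a $\nabla$-invariant subspace, stationary elements that are independent over $\mathbb C$ are independent over $\mathbb F$. To see this, apply $\nabla$ to a shortest relation with one coefficient equal to 1. Consequently, if $n$ stationary elements obey a linear relation whose coefficients span a $q$-dimensional space over $\mathbb C$, the elements span at most $n-q$ dimensions.

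(ii) The stationary elements in the $\mathbb F$-span of $\xi,\nabla\xi,\nabla^2\xi,\dots$ form a finite-dimensional space over $\mathbb C$. If these generators are dependent, their span is finite-dimensional and (i) applies. If they are independent, inspection of the highest term shows that only zero is stationary.

(iii) If $dH$ is a linear combination of logarithmic differentials $dh/h$ with constant coefficients, then $H\in K^a$ [17]. Otherwise we could include $H$ in a transcendence basis, expand in Puiseux series in $1/H$, and apply $\partial/\partial H$ to obtain $1=O(1/H)$.

Define

$$\alpha=\frac{du}{2iu}-dx,\qquad\text{so that}\qquad\nabla\alpha=0,\qquad dF=f'(x)(dx+\alpha). \tag{A4}$$

In case (U1), define $\tilde\alpha$ in the same way from $w$ and $z$. In that case $z$ is nonconstant, by (9) and part 2, so $f'(z)\not\equiv0$.

By (iii) and our supposition, the $\alpha_j$ are independent over $\mathbb C$. For the voltage link in case (U1), the $\alpha_j$ and $\tilde\alpha_j$ are jointly independent. Indeed, a relation among them would put $\sum(c_j+\tilde c_j\rho_j)x_j$ in $K^a$, and $\rho$ is nonconstant. We now contradict this independence in each case.

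*Voltage link.* Let $\mathcal W_0$ be the $\mathbb F$-span of $dx_0,\nabla dx_0,\dots$. Obtain $\mathcal W_n$ from $\mathcal W_{n-1}$ by adjoining $dF_{-n}$, $dG_{-n}$, $\alpha_{-n}$ and, in case (U1), $\tilde\alpha_{-n}$. Suppose that $\mathcal W_{n-1}$ is invariant and contains $dx_{1-n}$. It then contains $dz_{1-n}=\rho_{1-n}dx_{1-n}$, so by (A1) the adjoined elements are stationary modulo $\mathcal W_{n-1}$. Hence $\mathcal W_n$ is invariant, and by (A4) it contains $dx_{-n}$. This holds for all $n$ by induction.

In case (U1), the relation $dz=\rho\,dx$ reads

$$\frac{dG}{f'(z)}-\tilde\alpha-\frac{\rho\,dF}{f'(x)}+\rho\alpha=0.$$

The functions $1$, $\rho$ and $\rho/f'(x)$ are independent over $\mathbb C$, because $f'(x)\notin K$. By (i), each step adds at most one dimension. By (i) and (ii), $\mathcal W_n$ contains at most $n+O(1)$ independent stationary elements. But we have exhibited $2n$ of them.

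In case (U2), $G=\rho xf'(x)$ gives

$$dG=\rho\Big[1+\frac{xf''(x)}{f'(x)}\Big]dF-\rho f'(x)\,\alpha.$$

If $x\notin K(u)$, the three coefficients are independent over $\mathbb C$. Then $\mathcal W_n=\mathcal W_0$ for all $n$, so $\mathcal W_0$ contains infinitely many $\alpha_j$, contrary to (ii).

If instead $x\in K(u)$, then $dx_j$ and $dF_j$ are multiples of $\alpha_j$. The two sides of $L\,dx_{j+1}=a\nabla dF_j$ are then multiples of the independent elements $\alpha_{j+1}$ and $\alpha_j$, so both vanish for every $j$. Thus $dx=h\alpha$ with $Lh=0$, and $dF=c\alpha$ with $c$ constant. Equation (A4) gives $f'(x)=c/(1+h)\in K$, contrary to part 2.

*Optical link.* Let $\mathcal W$ be the $\mathbb F$-span of $dF_0,\nabla dF_0,\dots$. Assume that $dF_{j+1}\in\mathcal W$, and work modulo $\mathcal W$. By (A4), $\nabla dx_{j+1}=0$, so (A1) gives $\nabla^2dF_j=0$. This means $dF_j=A+tB$ with $A$ and $B$ stationary.

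In case (U1), the same reasoning applied to $z$ gives $\rho_j(A+tB)=\tilde A+t\tilde B$, with $\tilde A$ and $\tilde B$ stationary. The functions $1,t,\rho_j,t\rho_j$ are independent, since a nonconstant real Möbius function has a real zero or pole. In case (U2), $z=\rho F/f'(x)\in K(u)$, so $dz_{j+1}=0$ and $\rho_j(A+tB)$ is stationary. The functions $1,\rho_j,t\rho_j$ are independent, since $\rho$ is nonconstant and has no real pole. In both cases (i) gives $A=B=0$.

By induction, $dF_j\in\mathcal W$ for all $j\le0$. For these $j$, both $\nabla dx_j$ and $L\,dx_j$ lie in $\mathcal W$. Hence so do $dx_j$ and $\alpha_j$, contrary to (ii).

This proves (A3). By part 2, $p\ge1$.

### 4. A family of solutions

We now regard $x_j,y_j$ $(1\le j\le p)$ and $u_j^{\pm1}$ $(0\le j\le p)$ as independent complex unknowns. With $x_0$ defined by (A3) and $F_j$ by (A2), they obey the closed system

$$\dot x_j=-(a+b)x_j-ay_j+aF_{j-1},\quad\dot y_j=bx_j\quad(j\ge1),\qquad\dot u_j=2i\dot x_ju_j. \tag{A5}$$

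For the voltage link, let $J=\{0,\dots,p-1\}$ and $z_j=\rho_jx_j$. For the optical link, let $J=\{1,\dots,p\}$ and add unknowns $z_j,q_j$ $(j\in J)$ with

$$\dot z_j=-(a+b)z_j-aq_j+a\rho_{j-1}F_{j-1},\qquad\dot q_j=bz_j. \tag{A6}$$

In case (U1), we also add $w_j^{\pm1}$ $(j\in J)$ with $\dot w_j=2i\dot z_jw_j$. Each $G_j$ is then a polynomial in the unknowns.

The given functions solve this polynomial system, with $q_j$ defined by the first equation of (A6). By (9) and (A1), they also satisfy, for $j\in J$,

$$\begin{aligned}a\big(\dot G_j-\rho_{j+1}\dot F_j\big)&=2\dot\rho_{j+1}\dot x_{j+1}+\big[\ddot\rho_{j+1}+(a+b)\dot\rho_{j+1}\big]x_{j+1}&&\text{(voltage link)},\\ G_j&=\rho_jF_j&&\text{(optical link)}.\end{aligned} \tag{A7}$$

Let $K_o\subset K^a$ be a countable field, closed under differentiation, that contains the $\rho_j$ and all coefficients in (A2), (A3) and (A5)–(A7). Let $I$ be the ideal of polynomials over $K_o$ that vanish on the given solution. It is closed under differentiation along the system. Choose finitely many generators $P_l$, including (A7) and the relations between the exponentials and their inverses. Then $\dot P_l=\sum_{l'}\Gamma_{ll'}P_{l'}$ for some polynomials $\Gamma_{ll'}$.

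Choose a real $t_o$ that is not a zero or pole of any nonzero element of $K_o$. Take a small closed disc $\mathbb D$ of radius $\sigma_o$ about $t_o$ on which all coefficients above are holomorphic. We also require that $k_0$, $k_p$, $\rho_j$ and $\rho_j\pm1$ $(0\le j\le p)$ have no zeros in $\mathbb D$.

Let $V$ be the complex zero set of the $P_l$ at $t=t_o$. Along any solution, the $P_l$ obey a homogeneous linear system. Hence a solution starting on $V$ satisfies (A7) for as long as it exists in $\mathbb D$.

The polynomial $\dot x_0$ is unbounded on $V$. Indeed, by part 2, $I$ contains no nonzero polynomial in $\dot x_0$ alone. Evaluation at $t_o$ embeds $K_o$ in $\mathbb C$, and extending scalars preserves this property. By the Nullstellensatz and Chevalley's theorem, $\dot x_0$ takes all but finitely many complex values on $V$.

### 5. Absence of singularities

We show that every solution starting on $V$ continues along every radius of $\mathbb D$. Suppose that it first becomes singular at $t_*$. Then $\max_{1\le j\le p}|\dot x_j|$ is unbounded along the radius, since otherwise all unknowns would stay bounded. Choose $t_n\to t_*$ at which this maximum takes record values $N_n\to\infty$.

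Integration shows that $x_j$ and $y_j$ are $o(N_n)$ along the radius up to $t_n$. By (A5) and (A2), $u_j^{\pm1}(t_n)=O(N_n)$ for $j<p$. We set

$$X_j(\zeta)=x_j(t_n+\zeta/N_n)-x_j(t_n),\qquad\text{so that}\qquad u_j=u_j(t_n)e^{2iX_j}.$$

In the time $\zeta$, the equations for $X_j$ and $y_j/N_n$ have holomorphic right sides that are bounded on a fixed polydisc, uniformly in $n$. Their solutions therefore exist on a fixed disc about $\zeta=0$, and a subsequence converges there. We keep the name $X_j$ for the limits.

By the choice of $N_n$, some $X_j$ with $j\ge1$ is nonconstant. Equation (A3) gives $\sum k_j(t_*)X_j=0$, so some $X_j$ with $j<p$ is also nonconstant. For either link we may thus fix $j\in J$ with $X_j$ nonconstant.

The increment $z_j(t_n+\zeta/N_n)-z_j(t_n)$ tends to $\hat\rho X_j$. For the voltage link this is immediate, with $\hat\rho=\rho_j(t_*)$. For the optical link it holds with $\hat\rho=\rho_{j-1}(t_*)$. There the pair $(z_j-\rho_{j-1}x_j,\,q_j)$ obeys a linear system forced only by bounded multiples of $x_j$ and $y_j$, so its time derivative is $o(N_n)$.

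We next normalize (A7). In case (U1), let $S_n$ be the largest of $|u_j^{\pm1}(t_n)|$ and $|w_j^{\pm1}(t_n)|$. In case (U2), let $S_n=(1+|z_j(t_n)|)\max|u_j^{\pm1}(t_n)|$. For the voltage link we divide (A7) by $N_nS_n$, noting from (A5) that its right side is $O(S_n)+o(N_n)$. For the optical link we divide by $S_n$.

In both cases $(G_j-\check\rho F_j)/S_n$ tends to a constant, where $\check\rho=\rho_{j+1}(t_*)$ for the voltage link and $\check\rho=\rho_j(t_*)$ for the optical link. Since $X_j$ is nonconstant, the corresponding one of the following functions must be independent of $X$:

$$\begin{aligned}\text{(U1)}\quad&B_+e^{2i\hat\rho X}+B_-e^{-2i\hat\rho X}-\check\rho\,\big(A_+e^{2iX}+A_-e^{-2iX}\big),\\ \text{(U2)}\quad&2i(c_1+c_2\hat\rho X)\big(A_+e^{2iX}-A_-e^{-2iX}\big)-c_2\check\rho\,\big(A_+e^{2iX}+A_-e^{-2iX}\big).\end{aligned}$$

In the first line, the largest of $|A_\pm|$ and $|B_\pm|$ equals 1. This function is nonconstant because $\hat\rho\ne0,\pm1$ and $\check\rho\ne0$. In the second line, $\max|A_\pm|=1$ and $|c_1|+|c_2|=1$. If $c_2\ne0$, a term $Xe^{\pm2iX}$ is present, and if $c_2=0$, a term $e^{\pm2iX}$ is present. This function is also nonconstant. Hence no singularity occurs.

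### 6. Growth estimate

Consider a solution starting on $V$, and let $R$ be 2 plus the norm of its initial point. Define

$$Q(\sigma)=R+\max_{0\le j\le p}\ \max_{|t-t_o|\le\sigma}|x_j|.$$

The constants below do not depend on the initial point. Let $\sigma+\delta\le3\sigma_o/4$. Cauchy's estimate, (A5) and (A2) give $|u_j|\le CQ(\sigma+\delta)/\delta$ for $j<p$ on the disc of radius $\sigma+\delta/2$. Also $u_j=u_j(t_o)e^{2i[x_j-x_j(t_o)]}$ and $|u_j(t_o)|\ge1/R$. The Borel–Carathéodory inequality [14] therefore yields

$$\max_{|t-t_o|\le\sigma}|x_j-x_j(t_o)|\le\frac C\delta\ln\frac{CQ(\sigma+\delta)}\delta\qquad(j<p). \tag{A8}$$

We bound $x_p$ by (A3), and the logarithm by the square root of its argument. This gives

$$Q(\sigma)\le CR+C\delta^{-3}+\tfrac1{16}Q(\sigma+\delta).$$

Iterating from $\sigma=\sigma_o/2$ with $\delta=\sigma_o/8,\ \sigma_o/16,\dots$, we find $Q(\sigma_o/2)\le CR$. We insert this in (A8) with $\sigma=\delta=\sigma_o/4$ and use Cauchy's estimate once more, obtaining

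$$|\dot x_0(t_o)|\le C\ln R\qquad\text{everywhere on }V. \tag{A9}$$

Finally, for $v>0$, take the infimum of $R$ over the points of $V$ with $|\dot x_0|\ge v$. By part 4 it is finite. It is a semialgebraic function of $v$, so it is bounded by a power of $v$ for large $v$ [19]. Equation (A9) then gives $v\le C\ln v$ for all large $v$, which is false. Thus $\rho$ is constant, and part 1 completes the proof.
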